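# Convergence rates for stochastic McKean–Vlasov limits with low-regularity coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study a McKean–Vlasov $n$-particle system with common noise in which the drift and both diffusion coefficients depend on the empirical measure. The drift interacts through an arbitrary bounded measurable kernel, and the diffusion coefficients are only Hölder-continuous. We prove that the empirical measure converges at the rate $n^{-1/2+\theta}$, for every $\theta>0$, to the solution of the stochastic Fokker–Planck equation driven by the same common noise. The exponent $1/2$ is optimal. The result holds in every dimension, for Dirac initial conditions and for bounded measurable test functions, and it gives conditional propagation of chaos in total variation. For a Hölder drift we obtain the exact rate $n^{-1/2}$. The main tool is a maximal regularity estimate for linear SPDEs in a space that moves with a single particle.

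## INTRODUCTION

This paper asks how fast a particle system with common noise approaches its limit when the coefficients are rough. For $i=1,\dots,n$ and $t\in[0,T]$, consider the $\mathbb R^d$-valued system

$$dX^i_t=b_t(X^i_t,\mu^n_t)\,dt+\sigma_t(X^i_t,\mu^n_t)\,dB^i_t+\bar\sigma_t(X^i_t,\mu^n_t)\,dZ_t,\qquad \mu^n_t=\frac1n\sum_{i=1}^n\delta_{X^i_t},\tag{1}$$

with *idiosyncratic noises* $B^i$ and *common noise* $Z$. Crowell [5] proved, for a discontinuous drift and Hölder diffusion coefficients, that every cluster point of the laws of $\mu^n$ solves the limiting martingale problem. His argument is by compactness. It does not say whether the sequence converges, nor how large $n$ must be before the limit describes the system.

Our main result in Theorem 1.4 answers both questions for interactions through kernels. There is a unique limit $\mu$, it is a functional of $Z$, and

$$\big\|\mu^n_t[f]-\mu_t[f]\big\|_{L^p(\mathbb P)}\le C\,n^{-1/2+\theta}\,\|f\|_\infty\qquad\text{for all }t>0,\ p<\infty,\ \theta>0.\tag{2}$$

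No regularity at all is required of the drift kernel. If the drift is Hölder, Theorem 1.5 removes the loss $n^\theta$ for Hölder test functions.

The usual methods do not reach this setting. Synchronous coupling needs pathwise stability of the particles. Girsanov's theorem cannot change a diffusion coefficient, and the master equation needs derivatives that the coefficients do not have. To our knowledge, no rate was known for rough coefficients when $\bar\sigma$ depends on the measure; see Section 6 for a discussion.

### Organization

Section 1 states the results and outlines their proof. Section 2 contains the linear estimate, and Section 3 applies it to the limiting equation. Section 4 proves the main results. Sections 5 and 6 give examples and a discussion.

### Notation

- $\mathcal P$ is the set of probability measures on $\mathbb R^d$ with the narrow topology, and $\mu[f]=\int f\,d\mu$. We write $\|\cdot\|_{TV}$ for the total variation norm, $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.
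- $C^\alpha$ is the space of bounded $\alpha$-Hölder functions, and $\mathsf d_\alpha(\mu,\mu')=\sup\{(\mu-\mu')[f]:\|f\|_{C^\alpha}\le1\}$. This is a complete metric on $\mathcal P$, comparable to the optimal transport cost for $|x-y|^\alpha\wedge1$. We have $\mathsf d_\beta\le3\mathsf d_\alpha$ for $\alpha\le\beta$.
- $\varrho$ is a smooth even probability density supported in the unit ball, and $\varrho_\varepsilon=\varepsilon^{-d}\varrho(\cdot/\varepsilon)$.
- Constants in $\lesssim$ depend on the data of the assumptions and on fixed exponents, but never on $n$ or on a mollification scale.

## 1 SETUP AND MAIN RESULTS

### 1.1 Setup for the particle systems

We work on a filtered probability space satisfying the usual conditions. The processes $B^i$ and $Z$ are independent Brownian motions for the filtration $(\mathcal F_t)$, of dimensions $d$ and $m$. The coefficients are Borel functions on $[0,T]\times\mathbb R^d\times\mathcal P$.

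**Assumption 1.1** | There are $\kappa>0$, $\beta\in(0,1/2]$ and $L<\infty$ such that for all $t,x,\mu,\mu'$:

(E) $\sigma\sigma^\top\ge\kappa I$;

(H) $|b|\le L$ and $\|\sigma_t(\cdot,\mu)\|_{C^\beta}+\|\bar\sigma_t(\cdot,\mu)\|_{C^\beta}\le L$;

(L) $|b_t(x,\mu)-b_t(x,\mu')|\le L\|\mu-\mu'\|_{TV}$ and
$$\|\sigma_t(\cdot,\mu)-\sigma_t(\cdot,\mu')\|_{C^\beta}+\|\bar\sigma_t(\cdot,\mu)-\bar\sigma_t(\cdot,\mu')\|_{C^\beta}\le L\,\mathsf d_\beta(\mu,\mu').$$

**Assumption 1.2** | There are bounded Borel kernels $K^b,K^\sigma:[0,T]\times\mathbb R^d\times\mathbb R^d\to\mathbb R^M$ with $\sup_{t,x}\|K^\sigma_t(x,\cdot)\|_{C^\beta}<\infty$ such that

$$|b_t(x,\mu)-b_t(x,\mu')|\le\big|(\mu-\mu')[K^b_t(x,\cdot)]\big|,$$
$$|\sigma_t(x,\mu)-\sigma_t(x,\mu')|+|\bar\sigma_t(x,\mu)-\bar\sigma_t(x,\mu')|\le\big|(\mu-\mu')[K^\sigma_t(x,\cdot)]\big|.$$

The initial positions are i.i.d. with a law $\nu$ that has moments of all orders. The case $\nu=\delta_{x_0}$ is that of [5]. The process $(X^1,\dots,X^n,Z)$ has a bounded drift and a bounded, elliptic diffusion matrix that is Hölder in the state. By [21, Thm. 7.2.1], it therefore exists as a weak solution and is unique in law. In particular, the particles are exchangeable given $Z$.

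### 1.2 Setup for the measure flow

Put $a=\frac12(\sigma\sigma^\top+\bar\sigma\bar\sigma^\top)$. A *solution of the stochastic Fokker–Planck equation* is a continuous adapted $\mathcal P$-valued process $\mu$ such that, for all Schwartz functions $\phi$,

$$d\mu_t[\phi]=\mu_t\big[a_t(\cdot,\mu_t):\nabla^2\phi+b_t(\cdot,\mu_t)\cdot\nabla\phi\big]dt+\mu_t\big[\bar\sigma_t^\top(\cdot,\mu_t)\nabla\phi\big]\cdot dZ_t.\tag{1.1}$$

The martingale problem $\mathrm{MP}(\nu,\mathscr A,\mathscr Q)$ of [5] asks for a law on $C([0,T];\mathcal P)$ under which $\mu_0=\nu$ and the processes $\mu[\phi]$ have the drifts and covariations prescribed by (1.1). The first result identifies the limit.

**Theorem 1.3** | *Under Assumption 1.1, equation (1.1) has exactly one solution for each $\mathcal F_0$-measurable $\mu_0$. It is adapted to the augmented filtration generated by $\mu_0$ and $Z$. Moreover, $\mathrm{MP}(\nu,\mathscr A,\mathscr Q)$ has exactly one solution for each $\nu\in\mathcal P$.*

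### 1.3 Main results

Let $\mu$ solve (1.1) with $\mu_0=\nu$ and with the same $Z$ as in (1).

**Theorem 1.4** | *Impose Assumptions 1.1 and 1.2, and let $\theta>0$, $p<\infty$, $\alpha\in(0,1)$ and $k\in\mathbb N$. There is a constant $C$ such that for all $n\ge k$ and $t\in(0,T]$:*

1) *for $f\in C^\alpha$,*
$$\Big\|\sup_{r\le T}\big|\mu^n_r[f]-\mu_r[f]\big|\Big\|_p\le Cn^{-1/2+\theta}\|f\|_{C^\alpha};$$

2) *for bounded Borel $f$,*
$$\big\|\mu^n_t[f]-\mu_t[f]\big\|_p\le Ct^{-\theta}n^{-1/2+\theta}\|f\|_\infty;$$

3) *the conditional law of $k$ particles satisfies*
$$\mathbb E\big\|\mathrm{Law}(X^1_t,\dots,X^k_t\,|\,Z)-\mu_t^{\otimes k}\big\|_{TV}\le Ct^{-\theta}n^{-1/2+\theta}.$$

In particular, the whole sequence $\mathrm{Law}(\mu^n)$ converges to the solution of $\mathrm{MP}(\nu,\mathscr A,\mathscr Q)$. Independent Brownian particles show that the exponent $1/2$ in 1) and 2) cannot be increased.

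**Theorem 1.5** | *Suppose in addition that $b_t(\cdot,\mu)$ is bounded in $C^\beta(\mathbb R^d)$ and that $K^b_t,K^\sigma_t$ are bounded in $C^\beta(\mathbb R^{2d})$, uniformly in $t$ and $\mu$. Then for all $p<\infty$ and $\alpha\in(0,1)$,*
$$\sup_{t\le T}\big\|\mu^n_t[f]-\mu_t[f]\big\|_p\le Cn^{-1/2}\|f\|_{C^\alpha}.$$

### 1.4 Strategy of proof

**The difficulty** The difference $\mu^n-\mu$ solves a linear SPDE with the coefficients of the limit. It is forced by the idiosyncratic noises and by the mismatch of the coefficients at the particle positions. The mismatch in $\bar\sigma$ is integrated against $Z$, which calls for a Hilbert-type norm. However, the forcing consists of Dirac masses, and smoothing them into $L^2$ costs a power of $n$ that grows with $d$.

**Following each particle** We treat the particles one at a time, each in a weighted $L^2$-type space centered at its current position. This space is contained in a Besov space over $L^1$, and a Dirac mass at the center has regularity just below zero. The parts driven by different $B^i$ are orthogonal given $Z$, which produces the factor $n^{-1/2}$. This already proves Theorem 1.5.

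**Restarting** A measurable drift can only multiply objects of positive regularity. We must then mollify, and we lose an arbitrarily small power of $n$ in each estimate. Such a loss ruins a Gronwall argument on $[0,T]$, but it is harmless on intervals of length $n^{-\theta}$. We therefore restart (1.1) from $\mu^n$ about $n^\theta$ times and add up the errors, using a stability estimate for (1.1) that has no loss.

## 2 A LINEAR ESTIMATE WITH A MOVING CENTER

### 2.1 Weighted Besov spaces

Let $\varphi_0$ be a Schwartz function whose Fourier transform equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Put $\varphi_j=2^{jd}\varphi_0(2^j\cdot)-2^{(j-1)d}\varphi_0(2^{j-1}\cdot)$ for $j\ge1$, and $\Delta_ju=\varphi_j*u$. Fix $\gamma=\beta/8$. For a *center* $\xi\in\mathbb R^d$, $\Lambda\ge1$ and $p\ge4$, define

$$w_j(x)=\Big\langle\frac{2^j(x-\xi)}{\Lambda}\Big\rangle^{d+2\gamma},\qquad[f]_j^2=2^{-jd}\int|f|^2w_j\,dx,\qquad\|u\|_{\mathsf B^s}^p=\sum_{j\ge0}2^{jsp}[\Delta_ju]_j^p.$$

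Different values of $\Lambda$ give equivalent norms. The Cauchy–Schwarz inequality gives $\|f\|_{L^1}\lesssim[f]_j$.

**Lemma 2.1** | *Let $|\psi|\le\langle\cdot\rangle^{-2d-2}$ and $\psi_j=2^{jd}\psi(2^j\cdot)$. Then $[\psi_j*f]_j\lesssim2^{\gamma(j-k)_+}[f]_k$ for all $j,k\ge0$. For $k=j$, the constant is independent of $\Lambda$.*

***Proof*** We have $w_j(x)\lesssim w_j(y)\langle2^j(x-y)\rangle^{d+2\gamma}$ uniformly in $\Lambda$. Hence
$$|\psi_j*f|\,w_j^{1/2}\lesssim\tilde\psi_j*(|f|w_j^{1/2})\quad\text{with }\tilde\psi\in L^1\cap L^2,$$
and Young's inequality gives the case $k=j$. For $k<j$, use $w_j\le2^{(j-k)(d+2\gamma)}w_k$.

For $k>j$, split $f=f'+f''$, where $f'$ is the restriction of $f$ to $\{|x-\xi|\le2^{-j}\}$. On that ball $w_j\lesssim1$, so Young's inequality from $L^1$ to $L^2$ gives $[\psi_j*f']_j\lesssim\|f'\|_{L^1}\lesssim[f]_k$. Outside the ball, $2^{-jd}w_j\lesssim2^{-kd}w_k$, so $[f'']_j\lesssim[f]_k$. □

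The usual estimates for Besov spaces over $L^1$ give, for $0<s<1$ and $s'>-\alpha$,

$$\|u\|_{L^1}\lesssim\|u\|_{\mathsf B^s},\qquad\|u-\varrho_\varepsilon*u\|_{L^1}\lesssim\varepsilon^s\|u\|_{\mathsf B^s},\qquad|u[f]|\lesssim\|u\|_{\mathsf B^{s'}}\|f\|_{C^\alpha}.\tag{2.1}$$

Let $v=\varrho_\varepsilon(\cdot-\xi)$ with $\varepsilon\le1$. If $2^{-k}\approx\varepsilon$, then $[v]_k+\varepsilon[\nabla v]_k\lesssim1$. Using Lemma 2.1, the $j$-th blocks of $\delta_\xi$, $v$ and $v-\delta_\xi$ are bounded by constant multiples of $1$, $1\wedge(2^j\varepsilon)^{\gamma-1}$ and $1\wedge2^j\varepsilon$, respectively. Thus for $0<s\le1/2$,

$$\|\delta_\xi\|_{\mathsf B^{-s}}+\|v\|_{\mathsf B^{-s}}\lesssim1,\qquad\|v\|_{\mathsf B^s}+\varepsilon\|\nabla v\|_{\mathsf B^s}\lesssim\varepsilon^{-s},\qquad\|v-\delta_\xi\|_{\mathsf B^{-s}}\lesssim\varepsilon^s.\tag{2.2}$$

For a function $c$, write $c_j=\varrho_{2^{-j}}*c$. Let $E_j(c,u)=\varphi_j'*(cu)-c_j\,(\varphi_j'*u)$, where $\varphi_j'$ is either $\varphi_j$ or $2^{-j}\partial_i\varphi_j$.

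**Lemma 2.2** | *Let $\beta'\in\{\beta/2,\beta\}$ and $-\beta'<s<\beta'-\gamma$. For all small $\eta>0$,*
$$\sum_j2^{jsp}[E_j(c,u)]_j^p\lesssim\|c\|_{C^{\beta'}}^p\|u\|^p_{\mathsf B^{s-\eta}},\qquad\|cu\|_{\mathsf B^s}\lesssim\|c\|_{C^{\beta'}}\|u\|_{\mathsf B^s}.$$
*Moreover, $\|cu\|_{\mathsf B^{-1/2}}\lesssim\|c\|_\infty\|u\|_{\mathsf B^{s'}}$ for bounded measurable $c$ and every $s'>0$.*

***Proof*** Let $\|c\|_{C^{\beta'}}\le1$ and $u_k=\Delta_ku$. Since $|c(y)-c_j(x)|\lesssim2^{-j\beta'}\langle2^j(x-y)\rangle$, Lemma 2.1 gives
$$[E_j(c,u_k)]_j\lesssim2^{-j\beta'+\gamma(j-k)_+}[u_k]_k.$$
For $k\ge j+4$, the Fourier supports show that $E_j(c,u_k)=\varphi_j'*(\tilde cu_k)$ with $\tilde c=c-\sum_{l\le k-3}\Delta_lc$, and $|\tilde c|\lesssim2^{-k\beta'}$. Altogether,
$$[E_j(c,u)]_j\lesssim\sum_k2^{-\beta'(j\vee k)+\gamma(j-k)_+}[u_k]_k.$$
After multiplication by $2^{js-k(s-\eta)}$, the coefficients are summable over $(j,k)$. This proves the first two bounds. The last follows from $[\Delta_j(cu)]_j\lesssim2^{j\gamma}\sum_k[cu_k]_k$. □

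### 2.2 Maximal regularity

An *environment* is a triple $\Theta=(a,\bar\sigma,b)$ of progressively measurable random fields. We require that $a$ is symmetric, that $2a-\bar\sigma\bar\sigma^\top\ge\kappa I$, and that $\|a_t\|_{C^\beta}$, $\|\bar\sigma_t\|_{C^\beta}$ and $\sup|b_t|$ have a deterministic bound.

Let $W$ be a Brownian motion containing $Z$ among its components. From now on the center $\xi_t$ is an Itô process driven by $W$ with bounded coefficients, and norms at time $t$ are centered at $\xi_t$. We consider, in the sense of distributions,

$$du=\big(\nabla^2:(au+F)-\operatorname{div}(bu+H)\big)dt-\operatorname{div}(\bar\sigma u)\,dZ-\operatorname{div}(\Gamma)\,dW.\tag{2.3}$$

**Proposition 2.3** | *Let $p\ge4$ and $0<s<\beta-\gamma$. If $b$ is bounded in $C^\beta$, allow also $-\beta<s\le0$. For a stopping time $\tau\le T$, put*
$$\mathcal N_\tau=\mathbb E\|u_0\|^p_{\mathsf B^{s-2/p}}+\mathbb E\int_0^\tau\big(\|F\|^p_{\mathsf B^s}+\|H\|^p_{\mathsf B^{s-1}}+\|\Gamma\|^p_{\mathsf B^s}\big)dt.$$
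*If $\mathcal N_T<\infty$, then (2.3) has exactly one solution with $\mathbb E\int_0^T\|u\|^p_{\mathsf B^s}dt<\infty$, and*
$$\mathbb E\sup_{t\le\tau}\|u_t\|^p_{\mathsf B^{s-2/p}}+\mathbb E\int_0^\tau\|u_t\|^p_{\mathsf B^s}\,dt\lesssim\mathcal N_\tau.\tag{2.4}$$

***Proof*** We first prove (2.4) for any solution in the stated class. This also gives uniqueness.

***Step 1*** The block $u_j=\Delta_ju$ satisfies
$$du_j=\big(\nabla^2:(a_ju_j+F_j)-2^j\operatorname{div}H_j\big)dt-(\bar\sigma_j^\top\nabla u_j)\cdot dZ+2^j\Gamma_j\cdot dW.$$
Here $F_j=\Delta_jF+E_j(a,u)$ and $H_j=2^{-j}\Delta_j(bu+H)$. The term $\Gamma_j$ is $-2^{-j}\operatorname{div}\Delta_j\Gamma$ minus commutators $E_j(\bar\sigma,u)$ in the components of $Z$. Put $r_j=[F_j]_j+[H_j]_j+[\Gamma_j]_j$. By Lemmas 2.1 and 2.2, for a small $\eta>0$,

$$\sum_j2^{jsp}r_j^p\lesssim\|F\|^p_{\mathsf B^s}+\|H\|^p_{\mathsf B^{s-1}}+\|\Gamma\|^p_{\mathsf B^s}+\|u\|^p_{\mathsf B^{s-\eta}}.\tag{2.5}$$

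***Step 2*** The constants in this step do not depend on $\Lambda$. Let $y_j=[u_j]_j^2$ and $\iota_j=\Lambda^{-1}+2^{-j\beta}$. For $l=1,2$, Lemma 2.1 gives $[\nabla^lu_j]_j^2\lesssim4^{jl}y_j$, and for $j\ge1$ it also gives $4^jy_j\lesssim[\nabla u_j]_j^2$. Furthermore,
$$|\nabla^lw_j|\lesssim(2^j/\Lambda)^lw_j,\qquad|\nabla a_j|+|\nabla\bar\sigma_j|\lesssim2^{j(1-\beta)},$$
and $2a_j-\bar\sigma_j\bar\sigma_j^\top\ge\kappa I$ by Jensen's inequality.

Apply Itô's formula to the squared norm of the $L^2$-valued process $u_jw_j^{1/2}$. After one integration by parts, the second-order term and the quadratic variation of the transport term contribute
$$-2^{-jd}\int\nabla u_j\cdot(2a_j-\bar\sigma_j\bar\sigma_j^\top)\nabla u_j\,w_j\,dx+O(4^j\iota_jy_j).$$
The terms containing $F_j,H_j,\Gamma_j$ are $O(4^j(y_j^{1/2}r_j+r_j^2))$. The remaining terms come from the motion of the center. Each contains a derivative of $w_j$, so they are $O(4^j\Lambda^{-1}y_j)$.

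In the martingale part, the transport term has the integrand
$$-2^{1-jd}\int u_j\,\bar\sigma_j^\top\nabla u_j\,w_j\,dx=2^{-jd}\int u_j^2\operatorname{div}(\bar\sigma_jw_j)\,dx=O(2^j\iota_jy_j).$$
The center contributes $O(2^j\Lambda^{-1}y_j)$, and $\Gamma_j$ contributes $O(2^jy_j^{1/2}r_j)$. Therefore, with a local martingale $N_j$,
$$dy_j\le4^j\big((C\iota_j-c1_{j\ge1})y_j+Cy_j^{1/2}r_j+Cr_j^2\big)dt+dN_j,\qquad d\langle N_j\rangle\le C4^j(\iota_j^2y_j^2+y_jr_j^2)\,dt.$$

***Step 3*** Choose $\Lambda$ and $j_0$ so large that $\iota_j$ is small, in terms of $c$, $C$ and $p$, for all $j>j_0$. Itô's formula and Young's inequality give
$$dy_j^{p/2}+c'4^jy_j^{p/2}dt\le C4^j\big(r_j^p+1_{j\le j_0}y_j^{p/2}\big)dt+d\tilde N_j,\qquad d\langle\tilde N_j\rangle\le C4^jy_j^{p/2}(y_j^{p/2}+r_j^p)\,dt.$$
Localize, take expectations, multiply by $2^{j(sp-2)}$ and sum over $j$. In (2.5), bound $\|u\|^p_{\mathsf B^{s-\eta}}$ by a small multiple of $\|u\|^p_{\mathsf B^s}$ plus $C\|u\|^p_{\mathsf B^{s-2/p}}$. Absorbing the former and applying Gronwall's lemma gives (2.4) with the supremum outside the expectation. The Burkholder–Davis–Gundy (BDG) inequality yields
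$$\mathbb E\sup_{t\le\tau}|\tilde N_j|\le\tfrac12\mathbb E\sup_{t\le\tau}y_j^{p/2}+C\,\mathbb E\int_0^\tau4^j(y_j^{p/2}+r_j^p)\,dt.$$
Summing once more proves (2.4).

***Step 4*** Consider the heat equation, that is, $\Theta=(I,0,0)$. Bounded simple data with values in $C_c^\infty$, translated by $\xi_t$, are dense. For such data, Duhamel's formula gives a solution in the required class. So (2.4) gives existence for all data.

The environments $(\lambda a+(1-\lambda)I,\lambda\bar\sigma,\lambda b)$ satisfy our hypotheses uniformly in $\lambda\in[0,1]$. By Lemma 2.2 and (2.4), a Picard iteration passes from $\lambda$ to any $\lambda'$ within a fixed distance. Finitely many such steps reach $\lambda=1$. □

The estimate also holds conditionally on $\mathcal F_0$, and on intervals that start at a stopping time. Solutions for different $(p,s)$ agree, because any two of the classes are contained in a third.

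### 2.3 Orthogonality

Let $W=(Z,B)$ and $\mathcal H_t=\mathcal F_t\vee\sigma(Z)$, where $\sigma(Z)$ refers to the entire path. Then $B$ is an $(\mathcal H_t)$-Brownian motion. Let $\mathcal I(B)\subseteq L^2(\mathbb P)$ be the closed subspace of integrals $\int_0^T\vartheta\,dB$ with $(\mathcal H_t)$-progressive $\vartheta$. It is stable under multiplication by bounded $\mathcal H_0$-measurable variables.

If $M^i\in\mathcal I(B^i)$, then applying BDG to the sum and the reverse BDG inequality to each term gives

$$\Big\|\sum_iM^i\Big\|_q^2\lesssim\sum_i\|M^i\|_q^2\qquad\text{for }q\ge2.\tag{2.6}$$

**Lemma 2.4** | *In Proposition 2.3, let the environment be $\mathcal H_0$-measurable. Suppose that $u_0$, $F$, $H$ and the $Z$-components of $\Gamma$ vanish. Let $f$ be an $\mathcal H_0$-measurable random function. If $f$ is bounded in $C^\alpha$ with $\alpha>2/p-s$, then $u_t[f]\in\mathcal I(B)$ for all $t$. If $s>0$ and $f$ is merely bounded, this holds for all $t$ outside a null set that does not depend on $f$.*

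***Proof*** Call a random distribution $v$ *centered* if $v[\phi]\in\mathcal I(B)$ for all Schwartz functions $\phi$. If moreover $\mathbb E\|v\|_{L^1}^2<\infty$, a monotone class argument gives $v[f]\in\mathcal I(B)$ for all bounded $\mathcal H_0$-measurable $f$. Applying this to the blocks $\Delta_jv$ covers $v\in\mathsf B^{s'}$ and $f\in C^\alpha$ with $s'>-\alpha$. In particular, multiplication by the coefficients preserves centered elements of $\mathsf B^s$.

It remains to show that $u_t$ is centered. We claim this whenever $u_0=0$ and $F$, $H$ and the $Z$-components of $\Gamma$ are centered. For the heat equation, consider the three types of terms in Duhamel's formula.

- The $dB$-integral lies in $\mathcal I(B)$ by definition.
- The $dt$-integral lies in $\mathcal I(B)$ because this space is closed.
- The $dZ$-integral is an $L^2$-limit of sums $\sum_lh_l(Z_{t_{l+1}}-Z_{t_l})$, where $h_l\in\mathcal I(B)$ is the average of the integrand over $[t_{l-1},t_l]$. The increments of $Z$ are $\mathcal H_0$-measurable, so these sums lie in $\mathcal I(B)$.

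The property is preserved by every Picard iteration in Step 4 above. □

## 3 THE LIMITING EQUATION

Throughout this section, $\alpha\in(0,\beta/2]$ and $p\ge16/\alpha$.

### 3.1 Flows in a given environment

A *flow* in $\Theta$ is a continuous adapted $\mathcal P$-valued solution of (2.3) with $F=H=\Gamma=0$.

**Proposition 3.1** | *For each environment and each $\mathcal F_0$-measurable $\mu_0$, there is exactly one flow $\mu$. It has the following properties.*

1) *If $\mu_0=\delta_{\xi_0}$, then $\mu$ is the solution from Proposition 2.3, for any center starting at $\xi_0$ and any $0<s<2/p$.*

2) *For $q\ge2/\alpha$, we have $\mathbb E\,\mathsf d_\alpha(\mu_t,\mu_r)^q\lesssim|t-r|^{\alpha q/2}$ and $\mathbb E\sup_t\mu_t[\langle\cdot\rangle^q]\lesssim\mathbb E\mu_0[\langle\cdot\rangle^q]$.*

3) *Let $\mu'$ be a flow in $\Theta'$. There is a progressive process $g\ge0$ with*
$$\mathbb E\Big[\int_0^Tg_t^{2p}dt\,\Big|\,\mathcal F_0\Big]\lesssim1,\qquad\|\mu_t-\varrho_\varepsilon*\mu_t\|_{TV}\lesssim\varepsilon^{1/(2p)}g_t,\tag{3.1}$$
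*for which the following holds. For a stopping time $\tau$ bounded by a constant $\tau_0\le T$, put*
$$U=\sup_{t\le\tau}\mathsf d_\alpha(\mu_t,\mu_t'),\qquad V^2=\int_0^\tau\|\mu_t-\mu_t'\|_{TV}^2dt,$$
$$Q^p=\int_0^\tau g_t^p\,\|(a_t,\bar\sigma_t)-(a_t',\bar\sigma_t')\|^p_{C^{\beta/2}}dt,\qquad P^2=\int_0^\tau\|b_t-b_t'\|_{L^\infty}^2dt.$$
*Then*
$$\begin{aligned}\|U\|_p&\lesssim\|\mathsf d_\alpha(\mu_0,\mu_0')\|_p+\|Q\|_p+\|P\|_p,\\ \|V\|_p&\lesssim\|\mathsf d_\alpha(\mu_0,\mu_0')\|_p+\|Q\|_p+\sqrt{\tau_0}\,\|P\|_p.\end{aligned}\tag{3.2}$$

***Proof*** We construct flows with these properties and prove uniqueness at the end.

***Step 1*** Let $G$ be the solution from Proposition 2.3 with $G_0=\delta_{\xi_0}$ and no forcing. It exists for $0<s<2/p$ by (2.2). Mollify $\Theta$ in $x$ to obtain environments $\Theta^k$ and solutions $G^k$. The difference $G^k-G$ has the forcing terms $(a^k-a)G$, $(b^k-b)G$ and $(\bar\sigma^k-\bar\sigma)G$. These tend to zero by Lemma 2.2 and, for the drift, by dominated convergence in the last bound of its proof. So $G^k\to G$ in the norms of (2.4).

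Adjoin a Brownian motion $B'$ independent of $\mathcal F_T$ and solve
$$dY=b^k(Y)\,dt+\big(2a^k-\bar\sigma^k(\bar\sigma^k)^\top\big)^{1/2}(Y)\,dB'+\bar\sigma^k(Y)\,dZ,\qquad Y_0=\xi_0.$$
By Itô's formula, $\mathrm{Law}(Y_t\,|\,\mathcal F_T)$ is a flow in $\Theta^k$. For coefficients with bounded $x$-derivatives of all orders, (2.3) has at most one solution in $L^2(\Omega\times[0,T];H^{-N})$, for any $N$ [15, Thm. 5.1]. Thus this flow equals $G^k$. By (2.1), $G$ is a limit of flows in $\mathsf d_\alpha$, uniformly in time. So $G$ is a flow, it does not depend on the center or the exponents, and it inherits 2) from the moments of $Y$.

***Step 2*** Now use the constant center $\xi_0$ and $s=1/(2p)$. Proposition 2.3 with exponent $2p$ and regularity $3/(4p)$ gives $\mathbb E[\int_0^T\|G\|_{\mathsf B^s}^{2p}dt\,|\,\mathcal F_0]\lesssim1$.

Let $G''$ and $G'$ start from $\delta_{\xi_0}$ in the environments $(a',\bar\sigma',b)$ and $\Theta'$. The difference $G''-G$ has the forcing terms $(a'-a)G$ and $(\bar\sigma'-\bar\sigma)G$. By (2.4), (2.1) and Lemma 2.2, its contribution to $\|U\|_p+\|V\|_p$ is $\lesssim\|Q\|_p$, with $g=\|G\|_{\mathsf B^s}$.

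For the mollified environments, change the drift of $B'$ by Girsanov's theorem, conditionally on $\mathcal F_T$. Pinsker's inequality and a passage to the limit give
$$\|G''_t-G'_t\|_{TV}^2\le\kappa^{-1}\int_0^t\|b_r-b_r'\|_{L^\infty}^2dr.$$
This proves (3.2) for equal Dirac initial conditions.

Next keep the environment, and let $G'$ start at $\xi_0+h$ with $0<|h|\le1$. Put $h_t=h(1-t/|h|)_+$. The translate of $G'_t$ by $-h_t$ is the flow constructed from $\delta_{\xi_0}$ in the environment
$$\big(a(\cdot+h_t),\ \bar\sigma(\cdot+h_t),\ b(\cdot+h_t)-\dot h_t\big),$$
as is seen from the process $Y-h_t$. For this environment, $\|Q\|_p\lesssim|h|^{\beta/2}$ and $P\lesssim|h|^{1/2}$. Undoing the translation costs at most $|h|^\alpha$ in $U$ and $2|h|^{1/2}$ in $V$. Conditionally on $\mathcal F_0$, we therefore have
$$\|U\|_p+\|V\|_p\lesssim|h|^\alpha\wedge1,\tag{3.3}$$
the case $|h|>1$ being trivial.

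***Step 3*** For general $\mu_0,\mu_0'$, choose $\mathcal F_0$-measurably a pair $(\xi_0(v),\xi_0'(v))$, $v\in[0,1]$, whose law under $dv$ is an optimal coupling for the cost $|x-y|^\alpha\wedge1$. Apply Step 1 on $\Omega\times[0,1]$ and put
$$\mu_t=\int_0^1G_t(v)\,dv,\qquad\mu_t'=\int_0^1G_t'(v)\,dv,\qquad g_t^p=\int_0^1\|G_t(v)\|^p_{\mathsf B^s}dv.$$
These are flows by the stochastic Fubini theorem. Change first the environment and then the starting point. Step 2, (2.1) and the conditional Minkowski inequality give 2) and 3).

***Step 4*** For uniqueness, we use the inequality
$$2\langle u,\nabla^2:(au)\rangle_{H^{-1}}+\|\operatorname{div}(\bar\sigma u)\|^2_{H^{-1}}\le-\tfrac\kappa2\|u\|_{L^2}^2+C\|u\|^2_{H^{-1}}.\tag{3.4}$$
To prove it, let $R=\nabla(1-\Delta)^{-1/2}$. Approximating $c\in C^\beta$ uniformly by smooth functions shows that $\|[R,c]u\|_{L^2}\le\eta\|u\|_{L^2}+C_\eta\|u\|_{H^{-1}}$ for every $\eta>0$. Up to such commutators, the left side of (3.4) equals
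$$-\int Ru\cdot(2a-\bar\sigma\bar\sigma^\top)Ru\,dx\le-\kappa\big(\|u\|^2_{L^2}-\|u\|^2_{H^{-1}}\big).$$

Let $\mu$ be any flow and $v=\varrho_\varepsilon*\mu$. By positivity, $v$ solves (2.3) with $|F|+|\Gamma|\lesssim\varepsilon^\beta v$ and $|bv+H|\lesssim v$. For small $\varepsilon$, (3.4) shows that $y=\mathbb E\|v\|^2_{H^{-1}}$ satisfies
$$y'\le-\tfrac\kappa4\mathbb E\|v\|_{L^2}^2+Cy.$$
Since $\|v\|_{L^1}=1$, splitting frequencies at $\lambda\ge1$ gives $\|v\|^2_{H^{-1}}\lesssim\lambda^d+\lambda^{-2}\|v\|_{L^2}^2$. Hence $y'\le-cy^{1+2/d}+C$, and $y(t)\lesssim t^{-d/2}$ uniformly in $\varepsilon$. Letting $\varepsilon\to0$, we find for every $t_0>0$ that $\mu_{t_0}\in L^2(\Omega;H^{-1})$. We also find that every flow started at time $t_0$ from such a value belongs to $L^2(\Omega\times[t_0,T]\times\mathbb R^d)$.

In this class, (3.4) and Gronwall's lemma give uniqueness. So any two flows $\mu,\mu'$ in $\Theta$ agree on $[t_0,T]$ with the flows that Step 3 constructs from $\mu_{t_0},\mu_{t_0}'$. By (3.2),
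$$\Big\|\sup_{t\ge t_0}\mathsf d_\alpha(\mu_t,\mu_t')\Big\|_p\lesssim\|\mathsf d_\alpha(\mu_{t_0},\mu'_{t_0})\|_p.$$
If $\mu_0=\mu_0'$, the right side vanishes as $t_0\to0$. □

### 3.2 Stability and proof of Theorem 1.3

For a continuous adapted $\mathcal P$-valued process $\rho$, let $\Theta(\rho)$ be the environment obtained by inserting $\rho_t$ into the coefficients. Put
$$\mathsf D(\rho,\rho')=\sup_{t\le T}\mathsf d_\alpha(\rho_t,\rho_t')+\Big(\int_0^T\|\rho_t-\rho_t'\|^2_{TV}dt\Big)^{1/2}.$$

**Proposition 3.2** | *Under Assumption 1.1, let $\mu,\mu'$ be flows in $\Theta(\rho),\Theta(\rho')$, and put $e=\mathsf D(\rho,\mu)+\mathsf D(\rho',\mu')$. Then*
$$\|\mathsf D(\mu,\mu')\|_{p/2}\lesssim\|\mathsf d_\alpha(\mu_0,\mu_0')\|_p+\|e\|_p.$$
*The same holds with time $0$ replaced by a stopping time.*

***Proof*** Let $S_0=0$. Given $S_k$, apply Proposition 3.1 from time $S_k$, extending the environments beyond $T$. Let $S_{k+1}$ be the minimum of $T$, $S_k+\tau_0$ and the first time at which $\int_{S_k}^tg^p\,dr$ reaches $\tau_0$.

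On $[S_k,S_{k+1}]$, condition (L) gives $Q\lesssim\tau_0^{1/p}(U+e)$ and $P\lesssim V+e$. Fix $\tau_0$ small. We can then absorb $V$ in the second line of (3.2), insert the result into the first line, and absorb $U$. Writing $Y_k=U+V$ for this interval, we obtain by induction
$$\|Y_k\|_p\le C_1^{k+1}\big(\|\mathsf d_\alpha(\mu_0,\mu_0')\|_p+\|e\|_p\big).$$

For $\tau_1\le\tau_0$, (3.1) and the inequalities of Markov and Cauchy–Schwarz give
$$\mathbb P\big[S_{k+1}<(S_k+\tau_1)\wedge T\,\big|\,\mathcal F_{S_k}\big]\le\pi:=C\sqrt{\tau_1}/\tau_0.$$
On $\{S_k<T\}$, at most $T/\tau_1$ of the first $k$ intervals have length at least $\tau_1$. Hence $\mathbb P[S_k<T]\le2^k\pi^{k-T/\tau_1}$. Choose $\tau_1$ such that $(2\pi)^{1/p}C_1<1$. The claim follows from
$$\|\mathsf D(\mu,\mu')\|_{p/2}\le\sum_k\mathbb P[S_k<T]^{1/p}\|Y_k\|_p.\qquad□$$

***Proof of Theorem 1.3*** Uniqueness is the case $e=0$ of Proposition 3.2.

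For existence, work in the filtration generated by $\mu_0$ and $Z$. Proposition 3.1 defines, on successive intervals of length $h$, a flow $\mu^h$ in $\Theta(\rho^h)$ with $\rho^h_t=\mu^h_{(t-h)_+}$. Part 2) of that proposition and Kolmogorov's criterion give $\|\sup_t\mathsf d_\alpha(\rho^h_t,\mu^h_t)\|_p\to0$ as $h\to0$. For $t\ge h$, (3.1) gives
$$\|\rho^h_t-\mu^h_t\|_{TV}\lesssim\varepsilon^{1/(2p)}(g_t+g_{t-h})+\varepsilon^{-\alpha}\mathsf d_\alpha(\rho^h_t,\mu^h_t).$$
Thus $\|\mathsf D(\rho^h,\mu^h)\|_p\to0$. By Proposition 3.2, $\mu^h$ and $\rho^h$ converge for $\mathsf D$ to a common limit. Condition (L) lets us pass to the limit in the equation.

Finally, a continuous square-integrable Hilbert-space-valued martingale with quadratic variation $\int\Phi\Phi^*dt$ can be written as $\int\Phi\,dZ$ on an extension of the probability space [8, Thm. 8.2]. Applied in $H^{-d-3}$, this turns any solution of the martingale problem into a solution of (1.1). That solution equals the functional of $Z$ constructed on Wiener space, so its law is unique. □

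## 4 CONVERGENCE OF THE PARTICLE SYSTEMS

We treat two situations together. In the first, the initial positions are i.i.d. and $\mu_0=\nu$. In the second, they are arbitrary, with moments bounded uniformly in $i$ and $n$, and $\mu_0=\mu^n_0$.

In both cases, $\mu$ solves (1.1) and $\eta=\mu^n-\mu$. The environment $(a,\bar\sigma,b)=\Theta(\mu)$ is $\mathcal H_0$-measurable by Theorem 1.3. Test functions and kernels are called *admissible* if they are jointly measurable in $Z$ and their arguments. Their norms are understood to have deterministic bounds.

Write $a^i,b^i,\sigma^i,\bar\sigma^i$ for the coefficients evaluated at $(X^i_t,\mu^n_t)$, and $\operatorname{av}$ for the average over $i$. Objects with index $i$ are measured with the center $X^i$.

Let $G^i$ be the flow in $\Theta(\mu)$ started from $\delta_{X^i_0}$. By uniqueness, $\operatorname{av}G^i=\mu$ in the second situation. In the first, the $G^i$ are i.i.d. given $Z$, with conditional mean $\mu$. So for admissible $f$,
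$$\|(\operatorname{av}G^i_t-\mu_t)[f]\|_q\lesssim n^{-1/2}\|f\|_\infty.\tag{4.1}$$
By Itô's formula, both $v=\delta_{X^i}$ and $v=\varrho_\varepsilon(\cdot-X^i)$ solve (2.3) with $W=(Z,B^i)$ and
$$F=(a^i-a)v,\qquad H=(b^i-b)v,\qquad\Gamma\,dW=(\bar\sigma^i-\bar\sigma)v\,dZ+\sigma^iv\,dB^i.\tag{4.2}$$

### 4.1 Hölder drift

***Proof of Theorem 1.5*** We may assume $\alpha\le\beta/2$ and $p\ge16/\alpha$. Take $s=-\alpha/2$, so that $\|\delta_{X^i}\|_{\mathsf B^s}\lesssim1$ and $s-2/p>-\alpha$. By (4.2) and Proposition 2.3,
$$\delta_{X^i}=G^i+\zeta^i+\chi^i,$$
where $\zeta^i$ is forced by the $dB^i$-term and $\chi^i$ by the other terms. Put $N=\operatorname{av}(G^i+\zeta^i)-\mu$, so that $\eta=N+\operatorname{av}\chi^i$. Lemma 2.4, (2.4), (2.6) and (4.1) give
$$\|N_t[f]\|_q\lesssim n^{-1/2}\|f\|_{C^\alpha}\qquad\text{for all }t\text{ and }q.$$

Let $K=(K^b,K^\sigma)$. The map $x\mapsto K_t(x,\cdot)\in C^\alpha$ is bounded and $\beta/2$-Hölder. Applying Kolmogorov's criterion on unit cubes and summing over the cubes gives, for large $q$,
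$$\Big\|\sup_x\langle x\rangle^{-1}\big|N_t[K_t(x,\cdot)]\big|\Big\|_q\lesssim n^{-1/2}.$$
Put $D(t)=\operatorname{av}\mathbb E|\eta_t[K_t(X^i_t,\cdot)]|^p$. The moments of $X^i_t$, (2.1), (2.4) and Assumption 1.2 yield
$$D(t)\lesssim n^{-p/2}+\operatorname{av}\mathbb E\|\chi^i_t\|^p_{\mathsf B^{s-2/p}}\lesssim n^{-p/2}+\int_0^tD(r)\,dr.$$
By Gronwall's lemma, both $D(t)$ and the term involving $\chi^i$ are $O(n^{-p/2})$. The claim follows from $\eta=N+\operatorname{av}\chi^i$. □

### 4.2 Regularity at small scales

The next lemma uses the approximation argument of [9, 10], which also underlies [6]. We run it conditionally on $Z$.

**Lemma 4.1** | *Let $r<t$, and let $\pi$ be the law of $k$ distinct particles at time $t$, conditional on $\mathcal H_r$. Then, for $y\in\mathbb R^{kd}$,*
$$\mathbb E\|\pi-\delta_y*\pi\|_{TV}\lesssim\big(|y|/(t-r)\big)^{\beta/2}.$$

***Proof*** For $h\le t-r$, put
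$$Y^i=X^i_{t-h}+\int_{t-h}^t\sigma_u(X^i_{t-h},\mu^n_{t-h})\,dB^i_u+\int_{t-h}^t\bar\sigma_u(X^i_{t-h},\mu^n_{t-h})\,dZ_u.$$
Since $\mathsf d_\beta(\mu^n_u,\mu^n_{t-h})\le\operatorname{av}|X^i_u-X^i_{t-h}|^\beta$, Assumption 1.1 gives $\mathbb E|X^i_t-Y^i|\lesssim h^{(1+\beta)/2}$. Given $\mathcal H_{t-h}$, the vector of the $k$ variables $Y^i$ is Gaussian with covariance at least $\kappa hI$. For the blocks in $\mathbb R^{kd}$ with $j\ge1$, this gives
$$\mathbb E\|\Delta_j\pi\|_{L^1}\lesssim2^jh^{(1+\beta)/2}+(4^jh)^{-1}.$$
If $2^{-j}\le t-r$, choose $h=2^{-j(2-\beta/2)}$ to obtain the bound $C2^{-j\beta/2}$. For the remaining $j$, use $\|\Delta_j\pi\|_{L^1}\lesssim1$. In all cases, $\mathbb E\|\Delta_j\pi\|_{L^1}\lesssim(2^j(t-r))^{-\beta/2}$. Multiply by $1\wedge2^j|y|$ and sum over $j$. □

**Lemma 4.2** | *Let $K$ be admissible with $|K|\le1$, let $p$ be even, and put $u^i=\varrho_\varepsilon(\cdot-X^i_t)$. Then*
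$$\|\eta_t[K(X^i_t,\cdot)]\|_p\le\Big(\mathbb E\int u^i(x)\,\big|(\varrho_\varepsilon*\mu^n_t-\mu_t)[K(x,\cdot)]\big|^p\,dx\Big)^{1/p}+Cn^{-1/2}+C(\varepsilon/t)^{\beta/(2p)}.$$

***Proof*** Let $\tilde K(x,y)=K(x,y)-\mu_t[K(x,\cdot)]$. The $p$-th power of $\frac1n\sum_j\tilde K(X^i_t,X^j_t)$ is an average of bounded $\mathcal H_0$-measurable functions of at most $p+1$ particles. Replace every $X^j_t$ by $X^j_t+\varepsilon V_j$, where the $V_j$ are i.i.d. with density $\varrho$ and independent of $\mathcal F_T$. By Lemma 4.1, this changes the expectation by $O((\varepsilon/t)^{\beta/2})$.

Given $\mathcal F_T$ and $V_i$, the summands with $j\ne i$ are now bounded and independent. Replacing them by their conditional means costs $O(n^{-1/2})$ in $L^p$, and the term $j=i$ costs $O(1/n)$. □

### 4.3 Short time intervals

Fix $\theta\in(0,1/4)$, and let $\frac12Tn^{-\theta}\le\tau\le2Tn^{-\theta}$ with $\tau\le T$. For an admissible kernel $K$, put
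$$D(K)=\Big(\operatorname{av}\mathbb E\int_0^\tau\big|\eta_t[K_t(X^i_t,\cdot)]\big|^pdt\Big)^{1/p}.$$

**Proposition 4.3** | *Under Assumptions 1.1 and 1.2, we have $D(K)\lesssim n^{-1/2+\theta}\|K\|_\infty$ for every $p$. Moreover, for admissible $f$ and $\alpha\in(0,\beta/2]$,*
$$\Big\|\sup_{t\le\tau}|\eta_t[f]|\Big\|_p\lesssim n^{-1/2+2\theta}\|f\|_{C^\alpha}.\tag{4.3}$$

***Proof*** We may assume that $n$ is large, that $p\ge32/\beta$ is even, and that $|K|\le1$. Put $\varepsilon=n^{-16p/\beta}$. Then choose $s\in(0,1/p]$, independent of $n$, so small that
$$\ell:=\varepsilon^{-s}\le n^{\theta/(3p)}.$$
Write $\|u\|_*^p=\mathbb E\int_0^\tau\|u_t\|^p_{\mathsf B^s}dt$, $D_b=D(K^b)$ and $D_\sigma=D(K^\sigma)$.

***Step 1*** Let $u^i=\varrho_\varepsilon(\cdot-X^i)$. By (4.2) and Proposition 2.3,
$$u^i=G^i+\zeta^i+\chi^i+\omega^i+e^i,$$
where the last four terms solve (2.3) with the following data, all other data being zero:

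- $\zeta^i$ has $\Gamma\,dW=\sigma^iu^i\,dB^i$;
- $\chi^i$ has $F=(a^i-a(X^i))u^i$ and $\Gamma\,dW=(\bar\sigma^i-\bar\sigma(X^i))u^i\,dZ$;
- $\omega^i$ has $H=(b^i-b(X^i))u^i$;
- $e^i$ has the initial value $u^i_0-\delta_{X^i_0}$, together with $F=(a(X^i)-a)u^i$, $H=(b(X^i)-b)u^i$ and $\Gamma\,dW=(\bar\sigma(X^i)-\bar\sigma)u^i\,dZ$.

Apply (2.4) with regularity $s$ to $\chi^i$, and with regularity $s+2/p$ to $\omega^i$. With (2.2) and Assumption 1.2, this gives
$$\operatorname{av}\Big(\mathbb E\sup_{t\le\tau}\|\chi^i_t\|^p_{\mathsf B^{s-2/p}}+\|\chi^i\|_*^p\Big)\lesssim(\ell D_\sigma)^p,\qquad\operatorname{av}\mathbb E\sup_{t\le\tau}\|\omega^i_t\|^p_{\mathsf B^s}\lesssim D_b^p.\tag{4.4}$$

***Step 2*** We show that $\|e^i\|_*\lesssim1/n$, and we drop the index $i$ from $X$ and $u$. By (2.2), the initial value has norm $O(\varepsilon^{1/p})$. Multiply $a(X)-a$ and $\bar\sigma(X)-\bar\sigma$ by a cutoff at scale $\varepsilon$ that equals $1$ on the support of $u$. The products have $C^{\beta/2}$-norm $O(\varepsilon^{\beta/2})$. So $F$ and $\Gamma$ have norm $O(\varepsilon^{\beta/2-s})$ by Lemma 2.2. These contributions are $O(1/n)$.

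The term $H$ is not small pointwise, and we use its oscillation in time. Let $c_t=b_t(X_t)-u_t[b_t]$ be its integral over $\mathbb R^d$. Put $v=\varrho_{n^{-2}}(\cdot-X)$ and $H'=H-cv$. Then $H'$ has integral zero and bounded $L^1$-norm, and it is supported within distance $n^{-2}$ of $X$. So $[\Delta_jH']_j\lesssim2^jn^{-2}$ for $2^j\le n^2$. Lemma 2.1 gives $[\Delta_jH']_j\lesssim2^{j\gamma}$ for all $j$. Hence $\|H'\|_{\mathsf B^{s-1}}\lesssim1/n$.

It remains to bound the solution $z$ with the sole datum $H=cv$. Let $I_t=\int_0^tc_r\,dr$. For $r<r'$, both $c_r$ and the function $b_{r'}$ are $\mathcal H_r$-measurable. Lemma 4.1 therefore gives
$$|\mathbb E[c_r\cdot c_{r'}]|\lesssim\big(\varepsilon/(r'-r)\big)^{\beta/2}.$$
Since $I$ is bounded, we get $\|I_t\|_p\lesssim\varepsilon^{\beta/(2p)}=n^{-8}$. By (2.2), the process $y=-I\cdot\nabla v$ satisfies $\|y\|_*\lesssim n^{-4}$. The product rule shows that $z-y$ solves (2.3) with initial value zero and
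$$F=(a-a^i)y,\qquad H=(b-b^i)y,\qquad\Gamma\,dW=(\bar\sigma-\bar\sigma^i)y\,dZ-\sigma^iy\,dB^i.$$
So $\|z\|_*\lesssim\|y\|_*\lesssim n^{-4}$.

***Step 3*** Put $N_t(x)=(\operatorname{av}(G^i_t+\zeta^i_t)-\mu_t)[K_t(x,\cdot)]$. For every $q\ge p$, (2.4) with exponent $q$ bounds $\zeta^i$ in $L^q(\Omega\times[0,\tau];L^1)$ by $C\ell$. Lemma 2.4, (2.6) and (4.1) give, uniformly in $x$,
$$\mathbb E\int_0^\tau|N_t(x)|^qdt\lesssim(n^{-1/2}\ell)^q.$$
Moreover, $u^i_t$ is a probability density with
$$u^i_t(x)\lesssim\varepsilon^{-d}\langle X^i_t\rangle^{d+1}\langle x\rangle^{-d-1}.\tag{4.5}$$
Apply Jensen's inequality to pass from the exponent $p$ to $q$. Then use (4.5), the Cauchy–Schwarz inequality and the preceding bound with exponent $2q$. For $q\ge p\vee(d/s)$, this gives
$$\Big(\mathbb E\int_0^\tau\!\!\int u^i_t(x)|N_t(x)|^pdx\,dt\Big)^{1/p}\lesssim\varepsilon^{-d/q}n^{-1/2}\ell\le n^{-1/2}\ell^2.$$

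***Step 4*** Since $\varrho_\varepsilon*\mu^n=\operatorname{av}u^i$, we can insert Steps 1–3 into Lemma 4.2. Bounding $\chi^i$, $\omega^i$ and $e^i$ in $L^1$ gives
$$D(K)\lesssim n^{-1/2}\ell^2+\ell D_\sigma+\tau^{1/p}D_b.\tag{4.6}$$
In particular, this bounds $D_b$. The kernel $K^\sigma$ is $\beta$-Hölder in its last variable and $\beta>2/p$. For this kernel we may therefore use the supremum bound on $\chi^i$ in (4.4), and we obtain
$$D_\sigma\lesssim n^{-1/2}\ell^2+\tau^{1/p}(\ell D_\sigma+D_b).$$
By our choice of $s$, we have $\tau^{1/p}\ell\to0$. For large $n$, the last two displays thus give $D_\sigma\lesssim n^{-1/2}\ell^2$, and then $D(K)\lesssim n^{-1/2}\ell^3\le n^{-1/2+\theta}$.

***Step 5*** Let $\|f\|_{C^\alpha}\le1$ and $y_t=\eta_t[f]$. By Proposition 3.1, the moments of the particle increments and Kolmogorov's criterion, the $\alpha/4$-Hölder seminorm $\mathsf h$ of $y$ has all moments bounded uniformly in $n$. For $h\le\tau$,
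$$\sup_{t\le\tau}|y_t|\le h^{-1/q}\|y\|_{L^q(0,\tau)}+h^{\alpha/4}\mathsf h.$$
Take $h=n^{-2/\alpha}$ and $q\ge p\vee\frac2{\alpha\theta}$. The first claim, with exponent $q$ and $K(x,\cdot)=f$, gives (4.3). □

### 4.4 Proof of Theorem 1.4

We may assume that $\alpha\le\beta/2$, that $\theta$ is small and that $n$ is large. Write $Y\prec n^c$ if $\|Y\|_q\lesssim n^c$ for every $q$, uniformly in the index $l$ below. We prove 1) for all admissible $f$.

***Step 1*** Let $t_l=lT/\lceil n^\theta\rceil$ and $J_l=[t_l,t_{l+1}]$. Put $\mu^{(0)}=\mu$. For $l\ge1$, let $\mu^{(l)}$ solve (1.1) on $[t_l,T]$ starting from $\mu^n_{t_l}$. Proposition 4.3, applied from time $t_l$, gives for $\|f\|_{C^\alpha}\le1$
$$\sup_{t_l\le t\le t_{l+2}\wedge T}\big|(\mu^n_t-\mu^{(l)}_t)[f]\big|\prec n^{-1/2+2\theta}.\tag{4.7}$$
For $l\ge1$, the same bound therefore holds on $J_l$ for $\Delta_t:=\mu^{(l)}_t-\mu^{(l-1)}_t$.

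***Step 2*** We upgrade this to a bound on $\mathsf d(t):=\mathsf d_\alpha(\mu^{(l)}_t,\mu^{(l-1)}_t)$. With $\lambda=n^{-3\theta/\alpha}$, we have
$$\mathsf d(t)\le\|\varrho_\lambda*\Delta_t\|_{L^1}+n^{-3\theta}\|\Delta_t\|_{TV}.\tag{4.8}$$
Apply Step 1 to $f=\varrho_\lambda(x-\cdot)$, whose norm is $O(\lambda^{-d-1})$, and integrate over $|x|\le n^\theta$. By the moment bound in Proposition 3.1, the remaining integral is $\prec n^{-1}$. Thus, with $c_1=d+2+3(d+1)/\alpha$,
$$\sup_{t\in J_l}\|\varrho_\lambda*\Delta_t\|_{L^1}\prec n^{-1/2+c_1\theta}.$$

Divide $J_l$ into $\lceil1/(2\theta)\rceil$ equal subintervals. Suppose that $\mathsf d(r)\prec n^c$ at the left endpoint of one such interval $[r,r']$. Proposition 3.2 bounds $(\int_r^{r'}\|\Delta_t\|^2_{TV}dt)^{1/2}$ by the same power. Since $r'-r\gtrsim n^{-\theta}$, (4.8) gives
$$\min_{r\le t\le r'}\mathsf d(t)\prec n^{c'-\theta},\qquad c':=\max\{-\tfrac12+(c_1+1)\theta,\ c-\theta\}.$$
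Let $S$ be the first time in $[r,r']$ at which $\mathsf d\le n^{c'}$, with $S=r'$ if there is none. By Markov's inequality, the latter event has probability smaller than every power of $n$. So $\mathsf d(S)\prec n^{c'}$. Proposition 3.2, applied from $S$, gives $\sup_{t\ge r'}\mathsf d(t)\prec n^{c'}$.

Starting with $c=0$ and passing through all subintervals, we arrive at
$$\sup_{t\ge t_{l+1}}\mathsf d_\alpha(\mu^{(l)}_t,\mu^{(l-1)}_t)\prec n^{-1/2+(c_1+1)\theta}.\tag{4.9}$$

***Step 3*** On $J_0$, use (4.7) with $l=0$. On $J_{l+1}$, write
$$\mu^n_t-\mu_t=(\mu^n_t-\mu^{(l)}_t)+\sum_{j=1}^l(\mu^{(j)}_t-\mu^{(j-1)}_t).$$
Summing (4.7) and (4.9) over all intervals gives
$$\sup_{t\le T}|\eta_t[f]|\prec n^{-1/2+(c_1+2)\theta}.$$
Since $\theta$ is arbitrary and $c_1$ does not depend on it, this proves 1).

***Step 4*** For admissible Lipschitz $f$ with $|f|\le1$, Lemma 4.1 gives $\mathbb E(\mu^n_t-\varrho_\varepsilon*\mu^n_t)[f]\lesssim(\varepsilon/t)^{\beta/2}$, with a constant independent of $f$. Let $n\to\infty$, using 1), and take the supremum over $f$. This gives
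$$\mathbb E\|\mu_t-\varrho_\varepsilon*\mu_t\|_{TV}\lesssim(\varepsilon/t)^{\beta/2}.\tag{4.10}$$

For 2), let $p$ be even, $|f|\le1$ and $\varepsilon=(t/T)n^{-p/\beta}$. Lemma 4.2, (4.10) and 1) yield
$$\|\eta_t[f]\|_p\lesssim n^{-1/2}+\|\eta_t[\varrho_\varepsilon*f]\|_p\lesssim\varepsilon^{-\alpha}n^{-1/2+\theta/2}.$$
Choosing $\alpha$ small proves 2).

For 3), let $\Phi$ be an admissible function on $\mathbb R^{kd}$ with $|\Phi|\le1$. Take $\varepsilon=(t/T)n^{-1/\beta}$, $v=\varrho_\varepsilon*\mu^n_t$ and $\hat v=\varrho_\varepsilon*\mu_t$. Lemma 4.1, exchangeability and (4.10) give
$$\mathbb E\big[\Phi(X^1_t,\dots,X^k_t)-\mu_t^{\otimes k}[\Phi]\big]=\mathbb E\,(v^{\otimes k}-\hat v^{\otimes k})[\Phi]+O(n^{-1/2}).$$
By telescoping, the expectation on the right is a sum of $k$ terms
$$\mathbb E\int\eta_t[\varrho_\varepsilon*\Psi(x,\cdot)]\,v^{\otimes(j-1)}(dx),\qquad\Psi(x,y)=\hat v^{\otimes(k-j)}[\Phi(x,y,\cdot)].$$
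Each $\Psi$ is admissible. Use Jensen's inequality with exponent $q$, then (4.5) and the Cauchy–Schwarz inequality, and finally 1). Each term is then $O(\varepsilon^{-kd/q-\alpha}n^{-1/2+\theta/2})$. Choose $q$ large and $\alpha$ small, and take the supremum over $\Phi$. □

## 5 EXAMPLES

**Interaction through kernels** Let
$$b_t(x,\mu)=\mathsf b_t\big(x,\mu[k_t(x,\cdot)]\big),\qquad(\sigma,\bar\sigma)_t(x,\mu)=\Sigma_t\big(x,\mu[h_t(x,\cdot)]\big),$$
with $\sigma$ elliptic. Suppose that $k$ and $\mathsf b$ are bounded and Borel, and that $\mathsf b_t(x,z)$ is uniformly Lipschitz in $z$. Suppose also that $h_t$, $\Sigma_t$ and $\nabla_z\Sigma_t$ are bounded in $C^{\beta_0}$ for some $\beta_0\in(0,1)$.

Then Assumptions 1.1 and 1.2 hold with $\beta=\beta_0^2/2$. To verify (L), write the difference of the two values of $\Sigma$ as an average of $\nabla_z\Sigma$ times $(\mu-\mu')[h_t(x,\cdot)]$. The first factor is $\beta_0^2$-Hölder in $x$. The second has $C^{\beta_0/2}$-norm at most $C\mathsf d_{\beta_0/2}(\mu,\mu')$.

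This class contains the Hegselmann–Krause drift $k(x,y)=(y-x)1_{\{|x-y|\le R\}}$ discussed in [5, Sec. 5]. Theorem 1.4 applies to the unregularized system in every dimension, and both noise intensities may depend on the distribution of opinions.

**The role of condition (L)** Take $d=1$, $\nu=\delta_0$ and $\bar\sigma=0$.

The coefficients $\sigma=1$ and $b(\mu)=|\mu[\tanh]|^{1/2}$ satisfy the hypotheses of [5]. The laws $\mathcal N(m_t,t)$ solve (1.1) whenever $\dot m_t=|\mathcal N(m_t,t)[\tanh]|^{1/2}$ and $m_0=0$. The right side is comparable to $\sqrt{m_t}$ for small $m_t\ge0$, so there is a positive solution besides $m=0$. Thus the hypotheses of [5] alone do not determine the limit.

Nor can $\mathsf d_\beta$ be replaced by the total variation distance; an example of this kind is due to Zhao [22]. Let $\Sigma$ be the inverse of $[1,2]\ni c\mapsto\mathcal N(0,c^2)([-1,1])$, extended by constants. For $b=0$ and $\sigma_t(\mu)=\Sigma(\mu([-\sqrt t,\sqrt t]))$, the laws $\mathcal N(0,c^2t)$ solve (1.1) for every $c\in[1,2]$.

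## 6 DISCUSSION AND CONCLUDING REMARKS

For Lipschitz coefficients, the theory with common noise goes back to Kurtz and Xiong [16]; see also Coghi and Gess [4]. For low-regularity coefficients, Crowell [5, 6, 7] proves regularity of cluster points and existence of solutions. His hypotheses on the measure argument of $\sigma$ and $\bar\sigma$ are weaker than ours, and Section 5 shows that they have to be strengthened to get uniqueness.

Hammersley, Šiška and Szpruch [11] prove weak uniqueness for a drift that is Lipschitz in total variation, when $\sigma$ and $\bar\sigma$ do not depend on the measure. The closest quantitative result is that of Nikolaev [20], who obtains entropy bounds and the rate $n^{-1/2}$ in total variation for convolution kernels in $L^2\cap L^\infty$. He assumes $C^1$ diffusion coefficients that do not depend on the measure, divergence conditions on them, and an initial density in $L^2$. Theorem 1.4 dispenses with all of these at the price of the factor $n^\theta$.

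Without common noise, rough drifts with non-interacting diffusion are treated in [12, 13, 17]. Chaudru de Raynal and Frikha [2] prove well-posedness under hypotheses close to Assumption 1.1. In [3] they obtain rates, including a first-order expansion of the densities, for Hölder coefficients with two linear functional derivatives. Jiang and Mo [14] treat bounded drift kernels on the torus, with $W^{2,\infty}$ diffusion kernels and a positive $C^2$ limit. Theorems 1.4 and 1.5 allow a measure-dependent common noise and require no second derivative in the measure.

Several ingredients have antecedents. The weights in Section 2 are of the kind used in Bony's 2-microlocal spaces, and Auscher and Portal [1] use tent spaces to go below $L^2$ for rough SPDEs. The Girsanov–Pinsker comparison in Proposition 3.1 is that of [11, 17, 19]. The smoothing argument in Step 4 of that proof is Nash's. Adding up local errors through the stability of the limit is the classical "Lady Windermere's fan" of numerical analysis, and a related consistency–stability scheme for particle systems appears in [18]. What we add is the estimate with a moving center, the orthogonality of the responses to different particles, and their combination with restarts at a mesoscopic time scale.

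**Ramifications and extensions** We have not removed the factor $n^\theta$ for a merely measurable drift, and we do not claim that the exponent in part 3) of Theorem 1.4 is optimal. The decomposition in Section 4.1 isolates the conditionally orthogonal part of the fluctuations. It is a natural starting point for a conditional central limit theorem, which we leave open.
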